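\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp limit theorems for additive functionals\\ of noise reinforced Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
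For a Bessel process of dimension $d\in(0,2)$ with noise reinforcement parameter $p<1/2$, we give necessary and sufficient conditions for an additive functional to satisfy the ratio ergodic theorem (for nonnegative integrands), the functional central limit theorem, and the law of the iterated logarithm. The second condition does not involve $p$ and replaces the assumption of compact support in a theorem of Bertoin. The two almost sure laws obey series tests with exponent $1-2p$. In particular, the ratio ergodic theorem holds for all integrable functions if and only if $p\leq 0$.
\end{abstract}

\section{Introduction}

Positive reinforcement encourages a random process to repeat its past moves, and negative reinforcement encourages it to undo them. In continuous time, the basic example is the noise reinforced Brownian motion, which describes elephant random walks and other step-reinforced walks at large scales \cite{BaurBer,Univ}. Its radial analog was introduced by Bertoin \cite{Ber}. Fix a dimension $d\in(0,2)$ and a reinforcement parameter $p\in(-\infty,1/2)$, and set
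$$\alpha=1-d/2,\qquad q=1-2p.$$
Let $R$ be a $d$-dimensional Bessel process started from $0$, and $L$ its local time at $0$, normalized so that $R^{2\alpha}-L$ is a martingale \cite{DRVY}. The \emph{noise reinforced Bessel process} and its \emph{local time} are
\begin{equation}\label{E:def}
\hat R_t=\frac{t^p}{\sqrt q}R_{t^q},\qquad \hat L_t=q^{-\alpha}\int_0^{t^q}s^{2\alpha p/q}\,\dd L_s .
\end{equation}
We are interested in the additive functionals
$$A_t=\int_0^t f(\hat R_s)\,\dd s,$$
where $f:\R_+\to\R$ is integrable on bounded intervals for the measure $m(\dd x)=\alpha^{-1}x^{1-2\alpha}\dd x$.

The main result of \cite{Ber} has two parts. If $f\in \mathrm L^1(m)$ and $c_1(f)=\int f\,\dd m$, then $(n^{-\alpha}A_{nt})_{t\geq0}$ converges in distribution to $c_1(f)\hat L$. If in addition $c_1(f)=0$ and $f$ has compact support, then $(n^{-\alpha/2}A_{nt})_{t\geq 0}$ converges in distribution to a Brownian motion run at an independent multiple of $\hat L$. As is pointed out there, the parameter $p$ enters these statements only through the law of $\hat L$. The purpose of this work is to find the exact conditions under which these limit theorems and their almost sure counterparts hold. It turns out that the almost sure counterparts do depend on $p$, with a transition at $p=0$.

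We start with the first order. For $k\geq1$, write
$$a_k=\int \ind{2^k\leq x^{2\alpha}<2^{k+1}}|f(x)|\,m(\dd x).$$

\begin{theorem}\label{T1}
Let $f\in\mathrm L^1(m)$.
\begin{enumerate}
\item[(i)] If $\sum_k a_k^{1-2p}<\infty$, which is automatic for $p\leq 0$, then
$$\lim_{t\to\infty}A_t/\hat L_t=c_1(f)\qquad\text{a.s.}$$
\item[(ii)] If $f\geq0$ and $\sum_k a_k^{1-2p}=\infty$, then
$$\liminf_{t\to\infty}A_t/\hat L_t=c_1(f)\quad\text{and}\quad\limsup_{t\to\infty}A_t/\hat L_t=\infty\qquad\text{a.s.}$$
\end{enumerate}
\end{theorem}

For instance, $f(x)=x^{2\alpha-2}(\log x)^{-\eta}\ind{x\geq2}$ belongs to $\mathrm L^1(m)$ as soon as $\eta>1$, but for $p>0$ it satisfies the ratio ergodic theorem only when $\eta>1/(1-2p)$.

We next turn to fluctuations, for which $f$ need be neither integrable nor centered. Take any $c\in\R$ and introduce
$$\tilde A_t=A_t-c\hat L_t,\qquad \varphi(y)=c-\int\ind{x^{2\alpha}\leq y}f(x)\,m(\dd x),\qquad \sigma^2=2\int_0^\infty\varphi(y)^2\,\dd y\in[0,\infty].$$

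\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] If $\sigma<\infty$, then as $n\to\infty$, in distribution on $\mathcal C(\R_+,\R^2)$,
$$\left(n^{-\alpha}\hat L_{nt},\,n^{-\alpha/2}\tilde A_{nt}\right)_{t\geq0}\Longrightarrow\left(\hat L_t,\,\beta_{\sigma^2\hat L_t}\right)_{t\geq0},$$
where $\beta$ is a Brownian motion independent of $\hat L$.
\item[(ii)] If $\sigma=\infty$, then the family $t^{-\alpha/2}\sup_{s\leq t}|\tilde A_s|$, $t\geq1$, is not tight.
\end{enumerate}
\end{theorem}

When $f$ has compact support and $c=c_1(f)=0$, the quantity $\sigma^2$ is the constant $c_2(f)$ of \cite[Theorem 1.1(ii)]{Ber}, and we recover that result. The condition $\sigma<\infty$ does not involve $p$, but the reinforcement reappears in the law of the iterated logarithm. For $k\geq 1$, write
$$b_k=\int_{2^k}^{2^{k+1}}\varphi(y)^2\,\dd y .$$

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] If $\sum_k\left(b_k/\log(k+1)\right)^{1-2p}<\infty$, then, whether $\sigma$ is finite or not,
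$$\limsup_{t\to\infty}\frac{\pm\tilde A_t}{\sqrt{2\hat L_t\log\log\hat L_t}}=\sigma\qquad\text{a.s.}$$
\item[(ii)] If this series diverges, then
$$\limsup_{t\to\infty}\frac{|\tilde A_t|}{\sqrt{2\hat L_t\log\log\hat L_t}}=\infty\qquad\text{a.s.}$$
\end{enumerate}
\end{theorem}

Thus for $p\leq0$, the central limit theorem and the law of the iterated logarithm (with a finite constant) hold for the same functions, whereas for $p>0$ the second is strictly more demanding. With $f(x)=x^{\alpha-2}(\log x)^{-\eta}\ind{x\geq2}$, $c=c_1(f)$ and $p>0$, the first holds if and only if $2\eta>1$, and the second if and only if $2\eta>1/(1-2p)$.

For $p=0$, the process is a time-homogeneous diffusion and we claim no novelty. The ratio ergodic theorem is then classical \cite[Section 6.8]{IM}. Limits in distribution go back to \cite{DK,PSV,KK}; see also \cite{Bet} for positive recurrent diffusions. Laws of the iterated logarithm with random normalization and strong approximations can be found in \cite{Tou,CCFR}, and the necessity of a finite variance corresponds to Strassen's converse \cite{Str}. These results rest on time-homogeneity, typically through a decomposition into i.i.d.\ excursions, which is lost for $p\neq0$. In that case we know of no earlier almost sure theorem for $A_t/\hat L_t$ or $\tilde A_t$, nor of any improvement on the limit theorem of \cite{Ber}.

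The exponent $1-2p$ has a simple origin. While $\hat L$ grows from $2^j$ to $2^{j+1}$, the process $\hat R^{2\alpha}$ reaches a much higher level $2^k$ with probability of order $2^{-q(k-j)}$, and it then accumulates a local time of order $2^k$ at that level. When $q<1$, the ratio of this gain to $\hat L$ has an infinite mean. Single excursions can then dominate, much as single steps do for random walks without a mean \cite{Eri}. The underlying tail exponent for excursion lengths is noted in \cite{Ber}; see \cite{Zero,IT} for elephant random walks.

Our starting point is the noise reinforced Tanaka formula of \cite{Ber}, and the martingale part of the proof of Theorem \ref{T2}(i) follows the method of \cite{PSV} as it is used there. Section \ref{sec:LT} contains estimates for local times, including a small ball estimate of order $q$. In Section \ref{sec:early}, we treat separately the visits to a level $y$ made before and after $\hat L$ reaches the order of $y$; this gives the upper bounds. The matching lower bounds are obtained in Section \ref{sec:long} from the Ray--Knight theorem. The three theorems are then deduced in Sections \ref{sec:T1} and \ref{sec:T23}.

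\section{Estimates for the local times}\label{sec:LT}

Unless otherwise stated, $C$ stands for a finite constant which depends only on $d$, $p$ and the order of the moment under consideration. We write $(\F_t)$ for the usual filtration of $\hat R$, and
$$Y=\hat R^{2\alpha},\qquad\kappa=2\alpha p .$$
We first recall some facts from \cite[Sections 2 and 3]{Ber}. There is the noise reinforced Tanaka formula
\begin{equation}\label{E:Tanaka}
Y_t=M_t+\kappa\int_0^tY_s\frac{\dd s}{s}+\hat L_t,\qquad M_t=2\alpha\int_0^t\hat R_s^{2\alpha-1}\dd B_s,
\end{equation}
where $B$ is a Brownian motion of which $\hat R$ and $\hat L$ are measurable functionals. The support of $\dd\hat L$ is the zero set of $Y$. The pair $(Y,\hat L)$ is self-similar with exponent $\alpha$, and the positive variables $\hat L_1$ and $\sup_{s\leq1}Y_s$ have finite moments of all positive orders.

Let $\Lambda^y_t$ be one half of the semimartingale local time of $Y$ at level $y\geq0$. Let $g(y)\dd y$ be the image of $f\,\dd m$ under $x\mapsto x^{2\alpha}$, so that $\varphi(0)=c$ and $\varphi'=-g$. The occupation formula reads
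$$A_t=\frac12\int_0^tg(Y_s)\,\dd\langle M\rangle_s=\int_0^\infty g(y)\Lambda_t^y\,\dd y .$$
In this notation, \cite[Lemma 3.1]{Ber} states that for every $h\in\mathrm L^1(\R_+)$,
\begin{equation}\label{E:Ber}
\lim_{t\to\infty}t^{-\alpha}\sup_{s\leq t}\left|\int_0^\infty h(y)\Lambda^y_s\,\dd y-\hat L_s\int_0^\infty h(y)\,\dd y\right|=0\qquad\text{in }\mathrm L^1(\P).
\end{equation}
Tanaka's formula for $Y\wedge y$ and \eqref{E:Tanaka} give
\begin{equation}\label{E:Tanakay}
\Lambda_t^y-\hat L_t=\int_0^t\ind{Y_s\leq y}\dd M_s+\kappa\int_0^t\ind{Y_s\leq y}Y_s\frac{\dd s}{s}-Y_t\wedge y,
\end{equation}
and the martingale on the right has bracket $2\int_0^y\Lambda^z_t\,\dd z$.

\begin{remark}
In particular $\Lambda^0=\hat L$. The bounded variation part of $Y$ charges no level set $\{Y=y\}$ with $y>0$, so by \cite[Theorem VI.1.7]{RY} we may take $\Lambda$ jointly continuous on $[0,\infty)^2$. This yields the almost sure convergence of the occupation densities to $\hat L$ as the level tends to $0$, which is conjectured in Section 5 of the preprint version of \cite{Ber}.
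\end{remark}

With respect to $z^{1-2\alpha}\dd z$, the transition densities of $R$ and of $R$ killed at $0$ are respectively $P^-_v$ and $P^+_v$, where \cite[Appendix 1]{BS}
\begin{equation}\label{E:dens}
P_v^{\pm}(x,z)=v^{-1}(xz)^\alpha\,\e^{-(x^2+z^2)/2v}\,I_{\pm\alpha}(xz/v)
\end{equation}
and $I_{\pm\alpha}$ are modified Bessel functions. Since $\hat R_s$ has the law of $R_{s/q}$, its density with respect to $m$ is at most $Cs^{\alpha-1}$. Hence for $h\geq0$,
\begin{equation}\label{E:mean}
\E\left(\int_0^\infty h(y)\Lambda^y_t\,\dd y\right)\leq Ct^\alpha\int_0^\infty h(y)\,\dd y .
\end{equation}

Write $\hat\lambda_u=\inf\{t:\hat L_t>u\}$ for the inverse local time, and for $k\geq0$ and $\delta>0$,
$$\tau_k=\hat\lambda_{2^k},\qquad T_k=\inf\{t:Y_t=2^k\},\qquad\Omega_k(\delta)=\{\hat L_{T_k}\leq\delta2^k\}\in\F_{T_k}.$$
Note that $T_0$ is the hitting time of level $1$. All these times are finite a.s., by self-similarity. The exponent $q$ enters the upper bounds through the following estimate.

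\begin{lemma}\label{L:small}
For every integer $r\geq0$ and all $\delta>0$,
$$\E\left((1+1/T_0)^r;\,\Omega_0(\delta)\right)\leq C(1\wedge\delta)^q .$$
\end{lemma}

\begin{proof}
As $1/T_0$ has the law of $\sup_{s\leq1}Y_s^{1/\alpha}$, we may suppose $\delta\leq1$. Let $\rho\leq v$ be a bounded stopping time for $R$. We have $\E(R_\rho^{2\alpha})=\E(L_\rho)$, and It\^o's formula gives, for integers $j\geq1$,
$$\E(R_\rho^{2\alpha+2j})=2j(\alpha+j)\,\E\left(\int_0^\rho R_s^{2\alpha+2j-2}\dd s\right).$$
By induction on $j$,
\begin{equation}\label{E:ind}
\E(R_\rho^{2\alpha+2j})\leq C_jv^j\,\E(L_\rho),\qquad j\geq0 .
\end{equation}
For $v=1$, the identity $\E(R_\rho^2)=d\,\E(\rho)$ and the bound $x^2\leq x^{2\alpha}+x^{2\alpha+2}$ then show that $\E(\rho)\leq C\,\E(L_\rho)$.

Now take $\rho=(1\wedge\hat\lambda_\delta)^q$, for the moment with an arbitrary $\delta>0$. By \eqref{E:def}, $L_\rho=q^\alpha\int_0^\delta\hat\lambda_u^{-\kappa}\ind{\hat\lambda_u\leq1}\dd u$. Since $\hat\lambda_u$ has the law of $(u/\hat L_1)^{1/\alpha}$ and $-\kappa/\alpha=q-1$, we get
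\begin{equation}\label{E:boot}
\P(\hat L_1\leq\delta)\leq\E(\rho)\leq C\,\E(L_\rho)=Cq^{\alpha-1}\,\E\left(\hat L_1^{1-q}(\hat L_1\wedge\delta)^q\right).
\end{equation}
Integrating against $\delta^{-s-1}\dd\delta$ on $(0,\infty)$ yields $\E(\hat L_1^{-s})\leq C_s\E(\hat L_1^{1-s})$ for $0<s<q$. After finitely many iterations, we see that $\E(\hat L_1^{-s})<\infty$ for all $s<q$, and in particular for $s=q-1$. So \eqref{E:boot} gives
$$\E(L_\rho)\leq C\delta^q\qquad\text{and}\qquad\P(\hat L_1\leq\delta)\leq C\delta^q .$$

The second bound takes care of the event $\Omega_0(\delta)\cap\{T_0>1\}$. For $t\leq1$, consider $\rho'=(t\wedge T_0\wedge\hat\lambda_\delta)^q\leq\rho\wedge t^q$. On $\Omega_0(\delta)\cap\{t/2<T_0\leq t\}$, we have $R_{\rho'}=\sqrt q\,T_0^{-p}\geq t^{-p}/C$. By \eqref{E:ind} and Markov's inequality, this event has probability at most
$$C_jt^{p(2\alpha+2j)+qj}\delta^q=C_jt^{\kappa+j}\delta^q .$$
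We conclude by choosing $j>r-\kappa$ and summing over $t=1,\frac12,\frac14,\dots$
\end{proof}

We next control the drift created by the reinforcement. For $h\geq0$ vanishing outside $[0,2]$, set
$$H_t(h)=\int_0^th(Y_s)Y_s\frac{\dd s}{s},\qquad H_t=H_t(\one_{[0,2]}).$$

\begin{lemma}\label{L:drift}
For every finite stopping time $T>0$ and every integer $r\geq1$,
$$\E\left((H_\infty(h)-H_T(h))^r\mid\F_T\right)\leq C\left((1+1/T)\int_0^2h(y)\,\dd y\right)^r .$$
Moreover $\E(H_\infty)<\infty$.
\end{lemma}

\begin{proof}
We have $w^\alpha I_{-\alpha}(w)\leq C(1+w)^{\alpha-1/2}\e^w$ and
$$1\leq 1+xz/v\leq2(1+z^2/v)(1+(x-z)^2/v).$$
Hence \eqref{E:dens} gives $P_v^-(x,z)\leq C(v^{\alpha-1}+v^{-1/2})$ for all $x\geq0$ and $z^{2\alpha}\leq2$. Given $\F_T$ and for $s>T$, the variable $\hat R_s$ is distributed as a Bessel process started from $(s/T)^p\hat R_T$ and evaluated at time
$$v=s\left(1-(T/s)^q\right)/q\geq(s-T)/(1\vee q).$$
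The conditional expectation for $r=1$ is therefore at most
$$C\int_0^2h(y)\,\dd y\int_T^\infty\left((s-T)^{\alpha-1}+(s-T)^{-1/2}\right)\frac{\dd s}{s}\leq C(1+1/T)\int_0^2h(y)\,\dd y .$$
Higher moments follow by Kac's induction: write
$$(H_\infty(h)-H_T(h))^r=r\int_T^\infty(H_\infty(h)-H_s(h))^{r-1}\dd H_s(h),$$
condition the integrand on $\F_s$, and use $1/s\leq1/T$. For the last assertion, take $T=1$ and note that $\E(H_1)\leq\E(Y_1)\int_0^1s^{\alpha-1}\dd s$.
\end{proof}

\begin{lemma}\label{L:LT}
\begin{enumerate}
\item[(i)] For $0\leq y\leq2$ and $u\geq1$, we have $\E\left(\sup_{t\leq\hat\lambda_u}|\Lambda_t^y-\hat L_t|\right)\leq C\sqrt u$.
\item[(ii)] For $1\leq y\leq2$, $\delta>0$ and any integer $r\geq1$, we have $\E\left((\Lambda^y_{\tau_0})^r;\,\Omega_0(\delta)\right)\leq C(1\wedge\delta)^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be either $0$ or $T_0$, let $E\in\F_T$ have positive probability, and write $\|\cdot\|$ for the norm of $\mathrm L^r(\P(\cdot\mid E))$. Set $S=T\vee\hat\lambda_u$ and $x=\sup_{y\leq2}\|\Lambda_S^y-\Lambda_T^y\|$. On $[T,S]$, the bracket of the martingale in \eqref{E:Tanakay} increases by a variable of norm at most $4x$. The Burkholder--Davis--Gundy inequality thus gives, for $y\leq2$,
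\begin{equation}\label{E:BDG}
\Big\|\sup_{T\leq t\leq S}\big|(\Lambda_t^y-\Lambda_T^y)-(\hat L_t-\hat L_T)\big|\Big\|\leq C\sqrt x+|\kappa|\,\|H_\infty-H_T\|+2 .
\end{equation}
Since $\hat L_S-\hat L_T\leq u$, it follows that
$$x\leq C(u+\|H_\infty-H_T\|).$$
(To ensure that $x$ is finite in this step, stop first when $\langle M\rangle-\langle M\rangle_T$ reaches $n$, and then let $n\to\infty$.)

For (i), take $T=0$, $E$ the sure event and $r=1$, and insert this bound in \eqref{E:BDG}. For (ii), take $T=T_0$, $E=\Omega_0(\delta)$ and $u=1$. As $\Lambda^y_{T_0}=0$ for $y\geq1$, Lemma \ref{L:drift} shows that the expectation in (ii) is at most $C\,\E((1+1/T_0)^r;E)$, and we apply Lemma \ref{L:small}.
\end{proof}

\section{Early and late visits}\label{sec:early}

Split the state space of $Y$ into the blocks $D_0=[0,2)$ and $D_k=[2^k,2^{k+1})$, $k\geq1$. A visit to $D_k$ is called \emph{early} if it occurs before $\tau_k$, and \emph{late} otherwise. Late visits obey the ratio ergodic theorem for every value of $p$.

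\begin{lemma}\label{L:late}
If $h$ is integrable on $\R_+$, or nonnegative, then
$$\lim_{t\to\infty}\frac1{\hat L_t}\sum_{k\geq0}\int_{D_k}h(y)\left(\Lambda_t^y-\Lambda^y_{t\wedge\tau_k}\right)\dd y=\int_0^\infty h(y)\,\dd y\qquad\text{a.s.}$$
\end{lemma}

\begin{proof}
For $y\leq2$, Lemma \ref{L:LT}(i) shows that
$$\E\Big(\sum_{j\geq0}2^{-j}\sup_{t\leq\tau_{j+1}}|\Lambda_t^y-\hat L_t|\Big)\leq C .$$
As $\hat L_t\geq2^j$ for $t\geq\tau_j$, we deduce that $\Lambda^y_t/\hat L_t\to1$ a.s.\ and that $\sup_{t\geq\tau_0}\Lambda_t^y/\hat L_t$ has mean at most $C$. By scaling, the convergence holds for every $y\in D_k$, and $Z_y=\sup_{t\geq\tau_k}\Lambda_t^y/\hat L_t$ has mean at most $C$, uniformly in $k$. If $h$ is integrable, then by Fubini's theorem, almost surely, $\int|h(y)|Z_y\,\dd y<\infty$ and $\Lambda_t^y/\hat L_t\to1$ for almost every $y$. Dominated convergence gives the claim. The case $h\geq0$ with infinite integral follows by truncation.
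\end{proof}

To deal with early visits, say that a sequence $(V_k)_{k\geq1}$ of nonnegative variables is \emph{tame} if for every integer $r\geq1$ there is a constant $C_r$ such that
$$\E\left(V_k^r;\,\Omega_k(\delta)\right)\leq C_r(1\wedge\delta)^q\qquad\text{for all }k\geq1,\ \delta>0 .$$
Sums of tame sequences are tame. By Lemma \ref{L:small} and scaling,
\begin{equation}\label{E:Omega}
\P(\Omega_k(\delta))\leq C(1\wedge\delta)^q,
\end{equation}
so constant sequences are tame.

\begin{lemma}\label{L:tame}
Let $h\geq0$ be locally integrable. With the convention $0/0=0$, the following sequences are tame:
\begin{align*}
V_k(h)&=\Big(2^k\int_{D_k}h(y)\,\dd y\Big)^{-1}\int_{D_k}h(y)\Lambda^y_{\tau_k}\dd y,\\
V_k'&=(2^kb_k)^{-1/2}\sup_{t\leq\tau_k}\Big|\int_0^t(\varphi\one_{D_k})(Y_s)\,\dd M_s\Big|,\\
V_k''&=(2^kb_k)^{-1/2}\int_0^\infty(|\varphi|\one_{D_k})(Y_s)\,Y_s\frac{\dd s}{s}.
\end{align*}
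\end{lemma}

\begin{proof}
For $V_k(h)$, use Jensen's inequality, scaling and Lemma \ref{L:LT}(ii). The martingale in $V_k'$ vanishes up to time $T_k$, and its bracket at $\tau_k$ equals $2^{k+1}b_kV_k(\varphi^2)$. Since $\Omega_k(\delta)\in\F_{T_k}$, the Burkholder--Davis--Gundy inequality gives
$$\E((V_k')^r;\Omega_k(\delta))\leq C\,\E(1+V_k(\varphi^2)^r;\Omega_k(\delta)).$$
Finally, scaling by $2^{-k}$ in space turns $\Omega_k(\delta)$ into $\Omega_0(\delta)$ and $V_k''$ into $H_\infty(h_k)-H_{T_0}(h_k)$, where
$$h_k(y)=(2^k/b_k)^{1/2}|\varphi(2^ky)|\one_{[1,2)}(y).$$
We have $\int h_k\leq1$ by the Cauchy--Schwarz inequality, and we conclude with Lemmas \ref{L:drift} and \ref{L:small}.
\end{proof}

The next statement is the source of both series tests.

\begin{proposition}\label{P:early}
Let $(V_k)$ be tame, $\theta>0$, and $u_k\geq0$ with $\sum_ku_k^q<\infty$. Then
$$\sum_{k\geq1}(2^ku_k)^\theta V_k\ind{T_k\leq t}=o(\hat L_t^\theta)\qquad\text{a.s.\ as }t\to\infty .$$
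\end{proposition}

\begin{proof}
Set
$$\bar u_n=\max_{k\leq n}2^{-(n-k)/2}u_k,\qquad\bar V_n=\sum_{k=1}^n2^{-\theta(n-k)/2}V_k .$$
Then $\sum_n\bar u_n^q<\infty$, and for $T_n\leq t<T_{n+1}$ the sum in the statement is at most $(2^n\bar u_n)^\theta\bar V_n$. Fix an integer $r>2q/\theta$. For $k\leq n$ we have $\Omega_n(\delta)\subset\Omega_k(2^{n-k}\delta)$, so Minkowski's inequality gives
$$\E\left(\bar V_n^r;\Omega_n(\delta)\right)^{1/r}\leq K\sum_{k=1}^n2^{-(n-k)(\theta/2-q/r)}\delta^{q/r}\leq K'\delta^{q/r},$$
where the constants $K,K',\dots$ do not depend on $n$ or $\delta$. Distinguishing the cases $\bar V_n\leq1$ and $2^{i\theta}<\bar V_n\leq2^{(i+1)\theta}$, we get
$$\P\left(\hat L_{T_n}<\delta2^n\bar V_n^{1/\theta}\right)\leq\P(\Omega_n(\delta))+\sum_{i\geq0}2^{-i\theta r}\,\E\left(\bar V_n^r;\Omega_n(2^{i+1}\delta)\right)\leq K''\delta^q .$$
Take $\delta=\bar u_n/\epsilon$ with $\epsilon>0$. By the Borel--Cantelli lemma, a.s.\ $(2^n\bar u_n)^\theta\bar V_n\leq(\epsilon\hat L_{T_n})^\theta$ for all large $n$. Since $\epsilon$ is arbitrary and $\hat L$ is non-decreasing, the claim follows.
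\end{proof}

\section{Fluctuations along a long excursion}\label{sec:long}

We now show that one excursion can make $A$ move by a large amount, whatever the cancellations due to the sign of $f$. The relevant quantity is the oscillation
$$w_k=\left(\iint_{J_k\times J_k}(\varphi(a)-\varphi(b))^2\,\dd a\,\dd b\right)^{1/2},\qquad J_k=[2^{k-1},2^{k+2}],\quad k\geq0,$$
which depends on $f$ but not on $c$. We record how it scales. If $Y$ is replaced by $(2^{-j}Y_{2^{j/\alpha}t})_{t\geq0}$ and $g$ by $y\mapsto4^jg(2^jy)$, then $A_t$ becomes $A_{2^{j/\alpha}t}$ and $w_k$ becomes $w_{k+j}$.

Let $\mathbf P$ be the law of $(Y_t)_{t\geq1}$ when the process is started at time $1$ from the uniform distribution on $[8,9]$. Write $\zeta=\inf\{t\geq1:Y_t=1/4\}$.

\begin{lemma}\label{L:RK}
There is $\epsilon_0>0$, depending only on $d$ and $p$, such that for every $f$,
$$\mathbf P\left(|A_\zeta-A_1|\geq\epsilon_0w_0,\ \zeta\leq1/\epsilon_0\right)\geq\epsilon_0 .$$
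\end{lemma}

\begin{proof}
Let $\mathbf Q$ be the analog of $\mathbf P$ for $p=0$. Up to time $\zeta$, the process $\hat R$ stays away from $0$ and, by \eqref{E:Tanaka}, solves the Bessel equation with the additional drift $p\hat R_t/t$. Under both laws, $\zeta$ and $\int_1^\zeta(\hat R_t/t)^2\dd t$ are finite a.s. By Girsanov's theorem and localization, the two laws of the path stopped at $\zeta$ are equivalent. Consequently, events of $\mathbf Q$-probability at least $1/144$ have $\mathbf P$-probability bounded away from $0$. It thus suffices to prove that
\begin{equation}\label{E:Q}
\mathbf Q(|A_\zeta-A_1|\geq w_0/C)\geq1/144 .
\end{equation}

Under $\mathbf Q$, the stopped process $Y$ is a time-changed Brownian motion stopped at $1/4$. Given $Y_1$, the Ray--Knight theorem \cite[Section VI.52]{RW} states that $2(\Lambda_\zeta^{1/4+z}-\Lambda_1^{1/4+z})$, $z\geq0$, is a Markov process which, for $z\leq Y_1-1/4$, is a squared Bessel process of dimension $2$ started from $0$. We may therefore represent it on $[0,6]$ as $|W_z|^2$, where $W$ is a planar Brownian motion which is conditionally independent, given $|W_6|$, of $Y_1$ and of the local times for $z\geq6$. Condition on $Y_1$, on $W_6$ and on these local times. Then $W$ is a Brownian bridge, and
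$$X=A_\zeta-A_1=\text{constant}+\frac12\int_0^6g(1/4+z)|W_z|^2\dd z$$
belongs to the sum of the Wiener chaoses of order at most $2$.

The coordinates of the bridge have covariance $\Gamma(z,z')=(z\wedge z')(6-z\vee z')/6$, and
$$\Gamma(z,z')^2=\frac19\iint_{0<a<b<6}a(6-b)\ind{a<z\wedge z',\ z\vee z'<b}\,\dd a\,\dd b .$$
The component of $X$ in the second chaos therefore has variance
\begin{align*}
&\iint g(1/4+z)g(1/4+z')\Gamma(z,z')^2\dd z\,\dd z'\\
&\qquad=\frac19\iint_{0<a<b<6}a(6-b)\left(\varphi(1/4+a)-\varphi(1/4+b)\right)^2\dd a\,\dd b\ \geq\ w_0^2/C,
\end{align*}
because $J_0-1/4$ is a compact subset of $(0,6)$. So, for the conditional law, $\|X\|_2^2\geq w_0^2/C$. Hypercontractivity \cite[Theorem 5.10]{Jan} gives $\|X\|_4\leq3\|X\|_2$, and by the Paley--Zygmund inequality, $|X|\geq\|X\|_2/2$ with conditional probability at least $(3/4)^2/81=1/144$. This proves \eqref{E:Q}.
\end{proof}

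Let $\Delta_j$ be the largest fluctuation of $A$ along an excursion made between $\tau_j$ and $\tau_{j+1}$:
$$\Delta_j=\sup\{|A_{s'}-A_s|:\ \tau_j\leq s\leq s'\leq\tau_{j+1},\ \hat L_s=\hat L_{s'}\}.$$
For $K\geq1$, consider also the event $G_j=\{1/K\leq2^{-j/\alpha}\tau_j\leq K\}$, whose probability does not depend on $j$ and tends to $1$ as $K\to\infty$.

\begin{lemma}\label{L:long}
There are $k_0\geq 0$ and $\epsilon_1>0$, depending only on $d$, $p$ and $K$, such that for $j\geq0$ and $k\geq j+k_0$,
$$\P(\Delta_j\geq\epsilon_0w_k\mid\F_{\tau_j})\geq\epsilon_12^{-q(k-j)}\qquad\text{on }G_j .$$
\end{lemma}

\begin{proof}
By scaling we may take $j=0$. In this proof, constants may depend on $K$. Choose $k_0$ with $2^{k_0/\alpha}\geq4K$ and put $t=2^{k/\alpha}$. Condition on $\F_{\tau_0}$, with $\tau_0=u\in[1/K,K]$. Then $\hat L_u=1$, and $R$ starts afresh from $0$ at time $u^q$.

By \eqref{E:def}, $\hat L_{2u}-\hat L_u\leq C(L_{(2u)^q}-L_{u^q})$. The inverse of $L$ is a stable subordinator \cite{DRVY}, so $\P(L_1<\epsilon)>0$ for every $\epsilon>0$; also $R_1>0$ a.s. By Bessel scaling, there is thus a compact interval $J\subset(0,\infty)$, not depending on $u$, such that the event
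$$\{\hat L_{2u}<2,\ R_{(2u)^q}\in J\}$$
has conditional probability at least $1/C$.

We next require that $R$ has no zero in $[(2u)^q,t^q]$. The length $v$ of this interval lies between $(1-2^{-q})t^q$ and $t^q$. From \eqref{E:dens} and $I_\alpha(w)\geq(w/2)^\alpha/\Gamma(1+\alpha)$, we get
$$P_v^+(x,z)z^{1-2\alpha}\geq C^{-1}v^{-1-\alpha}x^{2\alpha}z\,\e^{-(x^2+z^2)/2v}.$$
For $x\in J$ and $z/t^{q/2}$ in a fixed compact subset of $(0,\infty)$, the right-hand side is at least $t^{-q\alpha}t^{-q/2}/C$. Now $2^{-k}Y_t=q^{-\alpha}(R_{t^q}/t^{q/2})^{2\alpha}$ and $t^{-q\alpha}=2^{-qk}$. Hence the conditional law of $2^{-k}Y_t$, restricted to the event $\{\hat L_t<2\}$, dominates $2^{-qk}/C$ times the uniform law on $[8,9]$.

Finally, apply the Markov property at time $t$, scaling, and Lemma \ref{L:RK}. With conditional probability at least $\epsilon_02^{-qk}/C$, we have $\hat L_t<2$, and $A$ moves by at least $\epsilon_0w_k$ between $t$ and a later time which precedes the next zero of $Y$. Both times lie in $[\tau_0,\tau_1]$, so $\Delta_0\geq\epsilon_0w_k$.
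\end{proof}

\begin{proposition}\label{P:long}
Let $\theta>0$ and let $(\ell_k)_{k\geq1}$ be a positive non-decreasing sequence. Then
$$\sum_{k\geq1}\left(\frac{w_k^{1/\theta}}{2^k\ell_k}\right)^q=\infty\quad\Longrightarrow\quad\limsup_{j\to\infty}\frac{\Delta_j^{1/\theta}}{2^j\ell_j}=\infty\quad\text{a.s.}$$
\end{proposition}

\begin{proof}
Fix $K\geq 1$ and $K'\geq1$, and put $x_k=(\epsilon_0w_k)^{1/\theta}/(K'\ell_k)$. For each $k$ with $x_k>0$, let $j(k)$ be the largest integer $j\leq k-k_0$ with $2^j\leq x_k$. Then
$$2^{j(k)-k}\geq\min(2^{-k_0},2^{-k-1}x_k),$$
so $\sum_k2^{-q(k-j(k))}=\infty$. The terms with $j(k)\leq0$ have a finite sum, and we discard them. For $j\geq1$, set
$$\pi_j=\max\{2^{-q(k-j)}:j(k)=j\},\qquad\max\emptyset=0 .$$
The sum of the terms with $j(k)=j$ is at most $\pi_j/(1-2^{-q})$, whence $\sum_j\pi_j=\infty$.

If $j(k)=j$, then $(\epsilon_0w_k)^{1/\theta}\geq K'2^j\ell_j$. By Lemma \ref{L:long}, the event $E_j=\{\Delta_j^{1/\theta}\geq K'2^j\ell_j\}\in\F_{\tau_{j+1}}$ therefore satisfies
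$$\P(E_j\mid\F_{\tau_j})\geq\epsilon_1\pi_j\one_{G_j}.$$
For $n\geq1$, let $F_n$ be the event $\{\sum_j\pi_j\one_{G_j}\leq n\}$. We have
$$n\geq\sum_j\pi_j\P(G_j\cap F_n)\qquad\text{and}\qquad\P(G_j\cap F_n)\geq\P(F_n)-\P(G_0^c),$$
which forces $\P(F_n)\leq\P(G_0^c)$. So $\sum_j\pi_j\one_{G_j}=\infty$ with probability at least $\P(G_0)$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many of the $E_j$ occur with probability at least $\P(G_0)$. It remains to let $K\to\infty$ and then $K'\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

Note that $\int_0^\infty g=c_1(f)$ and $\int_{D_k}|g|=a_k$ for $k\geq1$. We decompose $A_t$ into its late and early parts:
$$A_t=\sum_{k\geq0}\int_{D_k}g(y)(\Lambda^y_t-\Lambda^y_{t\wedge\tau_k})\,\dd y+\sum_{k\geq0}\int_{D_k}g(y)\Lambda^y_{t\wedge\tau_k}\dd y .$$
By Lemma \ref{L:late}, the first sum divided by $\hat L_t$ converges a.s.\ to $c_1(f)$. In the second sum, the term $k=0$ remains bounded, and the other terms contribute in absolute value at most
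$$\sum_{k\geq1}2^ka_kV_k(|g|)\ind{T_k\leq t}.$$
If $\sum a_k^q<\infty$, this is $o(\hat L_t)$ a.s.\ by Lemma \ref{L:tame} and Proposition \ref{P:early} with $\theta=1$. This proves (i).

Now suppose $f\geq0$. The second sum is then nonnegative, so $\liminf A_t/\hat L_t\geq c_1(f)$ a.s. By \eqref{E:Ber} and self-similarity, $A_t/\hat L_t$ converges to $c_1(f)$ in probability, hence a.s.\ along a subsequence. This identifies the lower limit. Moreover, for $k\geq2$, $a\in D_{k-1}$ and $b\in D_{k+1}$, we have $\varphi(a)-\varphi(b)\geq a_k$, and therefore $w_k\geq2^ka_k$. If $\sum a_k^q=\infty$, then Proposition \ref{P:long} with $\theta=1$ and $\ell_k=1$ gives $\limsup2^{-j}\Delta_j=\infty$ a.s. Since $A_{\tau_{j+1}}\geq\Delta_j$ and $\hat L_{\tau_{j+1}}=2^{j+1}$, part (ii) follows. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{sec:T23}

Let $\Phi(y)=\int_0^y\varphi(z)\dd z$, so that $\Phi'(0)=c$ and $\Phi''=-g$. The It\^o--Tanaka formula and \eqref{E:Tanaka} yield
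\begin{equation}\label{E:Ito}
\tilde A_t=N_t+\kappa\int_0^t\varphi(Y_s)Y_s\frac{\dd s}{s}-\Phi(Y_t),\qquad N_t=\int_0^t\varphi(Y_s)\,\dd M_s .
\end{equation}
Let $N^{\mathrm{late}}$ be the local martingale obtained by keeping in this stochastic integral only the times $s$ such that $Y_s\in D_k$ and $s>\tau_k$ for some $k\geq0$. We have $\langle N\rangle_t=2\int\varphi(y)^2\Lambda_t^y\dd y$, and Lemma \ref{L:late} gives
\begin{equation}\label{E:bracket}
\liminf_{t\to\infty}\frac{\langle N\rangle_t}{\hat L_t}\geq\lim_{t\to\infty}\frac{\langle N^{\mathrm{late}}\rangle_t}{\hat L_t}=\sigma^2\qquad\text{a.s.}
\end{equation}
We write $O_\P(1)$ for a family of variables which is tight as $t\to\infty$, and $o_\P(1)$ for one which tends to $0$ in probability.

\begin{lemma}\label{L:rem}
\begin{enumerate}
\item[(i)] If $(b_k)$ is bounded, then $\sup_{s\leq t}|\tilde A_s-N_s|=O_\P(t^{\alpha/2})$. If $b_k\to0$, the same holds with $o_\P$.
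\item[(ii)] If $\sum_k(b_k/\log(k+1))^q<\infty$, then $\tilde A_t-N_t^{\mathrm{late}}=o\big((\hat L_t\log\log\hat L_t)^{1/2}\big)$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose \eqref{E:Ito} according to the blocks $D_k$. For $k\geq1$, we have $\int_{D_k}|\varphi|\leq(2^kb_k)^{1/2}$, and $D_k$ is not visited before $T_k$. The block $D_0$ gives contributions which are bounded in $t$, since $H_\infty$ and $\tau_0$ are finite a.s. Hence
\begin{equation}\label{E:rem}
\sup_{s\leq t}\left(|\tilde A_s-N_s|+|N_s-N^{\mathrm{late}}_s|\right)\leq\Xi+\sum_{k\geq1}(2^kb_k)^{1/2}V_k\ind{T_k\leq t},
\end{equation}
where $\Xi$ is a finite variable and $V_k=1+V_k'+|\kappa|V_k''$ is tame by Lemma \ref{L:tame}.

(i) Fix $K\geq1$ and, for $t\geq 1$, define $n$ by $2^n\leq Kt^\alpha<2^{n+1}$. Then
\begin{equation}\label{E:cut}
\P(T_{n+1}\leq t)\leq\P\Big(\sup_{s\leq1}Y_s\geq K\Big),
\end{equation}
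which is small for large $K$. Outside this event, only the indices $k\leq n$ appear in \eqref{E:rem}. Tameness implies $\sup_k\E(V_k)<\infty$. So the sum over these indices has mean $O(2^{n/2})$ if $(b_k)$ is bounded, and $o(2^{n/2})$ if $b_k\to0$.

(ii) Apply Proposition \ref{P:early} with $\theta=1/2$ and $u_k=b_k/\log(k+1)$. For $T_n\leq t<T_{n+1}$, the sum in \eqref{E:rem} is then $o((\hat L_t\log(n+1))^{1/2})$ a.s. By \eqref{E:Omega} and the Borel--Cantelli lemma, a.s.\ $\hat L_{T_n}\geq2^{n/2}$ for all large $n$. Hence $\log(n+1)=O(\log\log\hat L_t)$.
\end{proof}

The two direct statements now follow from classical facts on martingales. Both are trivial if $\sigma=0$, since then $\tilde A=0$ by \eqref{E:Ito}, so we assume $\sigma>0$. By \eqref{E:bracket}, the brackets of $N$ and $N^{\mathrm{late}}$ then tend to infinity.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
The Dambis--Dubins--Schwarz theorem and Khintchine's law of the iterated logarithm give
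$$\limsup_{t\to\infty}\frac{\pm N_t^{\mathrm{late}}}{\sqrt{2\langle N^{\mathrm{late}}\rangle_t\log\log\langle N^{\mathrm{late}}\rangle_t}}=1\qquad\text{a.s.}$$
We conclude with \eqref{E:bracket} and Lemma \ref{L:rem}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Since $b_k\to0$, Lemma \ref{L:rem}(i) allows us to replace $\tilde A$ by $N$. Put
$$B^n_t=n^{-1/2}B_{nt},\qquad\hat L^n_t=n^{-\alpha}\hat L_{nt},\qquad N^n_t=n^{-\alpha/2}N_{nt}.$$
By \eqref{E:Ber}, $\langle N^n\rangle-\sigma^2\hat L^n\to0$ in probability, uniformly on compact intervals. For any $a>0$, the Cauchy--Schwarz inequality bounds the total variation of $\langle B,N\rangle$ on $[0,t]$ by
$$\left(2t\int_a^\infty\varphi(y)^2\Lambda^y_t\,\dd y\right)^{1/2}+\left(\langle N\rangle_t\int_0^t\ind{Y_s\leq a}\dd s\right)^{1/2}.$$
By \eqref{E:mean}, this has mean at most $Ct^{(1+\alpha)/2}(\int_a^\infty\varphi^2)^{1/2}+O(t^\alpha)$. As $a$ is arbitrary and $\alpha<1$, we see that $\langle B^n,N^n\rangle\to0$ in probability, uniformly on compact intervals. The inverse of $\langle N^n\rangle$ at any fixed time is tight, because $\langle N^n\rangle\Longrightarrow\sigma^2\hat L$. So the cross bracket, evaluated at the inverse of either bracket, tends to $0$ in probability.

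This is the hypothesis of the asymptotic Knight theorem \cite[Theorem XIII.2.3]{RY}. It yields that $(B^n,\beta^n)$ converges in law to a pair of independent Brownian motions, where $\beta^n$ is the Dambis--Dubins--Schwarz Brownian motion of $N^n$. The pair $(B^n,\hat L^n)$ has the law of $(B,\hat L)$ for every $n$, and $\hat L$ is a measurable functional of $B$. Hence $(\hat L^n,\beta^n)\Longrightarrow(\hat L,\beta)$ with $\beta$ independent of $\hat L$. Since $N^n=\beta^n\circ\langle N^n\rangle$, the proof is complete.
\end{proof}

For the converse statements, we need to pass from the oscillations $w_k$ back to the quantities $b_k$. This is done with a discrete Hardy inequality. Write $\omega_k=2^{-k/2}w_k$.

\begin{lemma}\label{L:Hardy}
Suppose that $(\omega_k)$ is bounded, respectively that $\sum_k(\omega_k^2/\log(k+1))^q<\infty$. Then there is $\gamma\in\R$ such that the sequence $b_k^\gamma=\int_{D_k}(\varphi(y)-\gamma)^2\dd y$ is bounded, respectively satisfies $\sum_k(b_k^\gamma/\log(k+1))^q<\infty$.
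\end{lemma}

\begin{proof}
Let $\mu_k$ be the average of $\varphi$ on $D_k$, $k\geq1$. Since $D_k\cup D_{k+1}\subset J_k$, Jensen's inequality gives
$$\int_{D_k}(\varphi(y)-\mu_k)^2\dd y\leq\omega_k^2,\qquad|\mu_{k+1}-\mu_k|\leq2^{-k/2}\omega_k .$$
Under either assumption $\omega_k=O(k)$, so $\mu_k$ has a finite limit $\gamma$, and
$$(b_k^\gamma)^{1/2}\leq2\sum_{i\geq k}2^{-(i-k)/2}\omega_i\leq C\sup_{i\geq k}2^{-(i-k)/4}\omega_i .$$
The first claim follows. For the second, use $\log(i+1)\leq C(1+i-k)\log(k+1)$ to get
$$\left(\frac{b_k^\gamma}{\log(k+1)}\right)^q\leq C\sum_{i\geq k}2^{-q(i-k)/2}(1+i-k)^q\left(\frac{\omega_i^2}{\log(i+1)}\right)^q,$$
and sum over $k$.
\end{proof}

Replacing $c$ by $c-\gamma$ changes $\varphi$ into $\varphi-\gamma$, $b_k$ into $b_k^\gamma$, and $\tilde A$ into $\tilde A+\gamma\hat L$. We write $N^\gamma$ and $N^{\gamma,\mathrm{late}}$ for the corresponding local martingales.

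\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Assume that $\sup_{s\leq t}|\tilde A_s|=O_\P(t^{\alpha/2})$. We have to show that $\sigma<\infty$. The density of $Y_1$ is bounded below on $[8,9]$, and $\hat L$ is constant between $1$ and $\zeta$ when $Y_1\in[8,9]$. By Lemma \ref{L:RK} and scaling,
$$\P\Big(2\sup_{s\leq2^{k/\alpha}/\epsilon_0}|\tilde A_s|\geq\epsilon_0w_k\Big)\geq1/C\qquad\text{for all }k .$$
Our assumption thus forces $(\omega_k)$ to be bounded. Take $\gamma$ as in Lemma \ref{L:Hardy}. Lemma \ref{L:rem}(i) shows that
\begin{equation}\label{E:gamma}
\sup_{s\leq t}|N_s^\gamma-\gamma\hat L_s|=O_\P(t^{\alpha/2}).
\end{equation}
Outside the event in \eqref{E:cut}, we have $\langle N^\gamma\rangle_t=2\int_0^{2^{n+1}}(\varphi(y)-\gamma)^2\Lambda^y_t\dd y$, and this integral has mean $O(t^\alpha\log t)$ by \eqref{E:mean}. Hence $N^\gamma_t=o_\P(t^\alpha)$. Since $t^{-\alpha}\hat L_t$ has the law of $\hat L_1>0$, \eqref{E:gamma} implies that $\gamma=0$.

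Now \eqref{E:gamma} reads $\sup_{s\leq t}|N_s|=O_\P(t^{\alpha/2})$. By the Dambis--Dubins--Schwarz theorem, this entails $\langle N\rangle_t=O_\P(t^\alpha)$. So $\langle N\rangle_t/\hat L_t=O_\P(1)$, and \eqref{E:bracket} gives $\sigma<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Suppose first that $\sum_k(\omega_k^2/\log(k+1))^q=\infty$. Proposition \ref{P:long} with $\theta=1/2$ and $\ell_k=\log(k+1)$ gives
$$\limsup_{j\to\infty}\frac{\Delta_j}{\sqrt{2^j\log(j+1)}}=\infty\qquad\text{a.s.}$$
On $[\tau_j,\tau_{j+1}]$ we have $2^j\leq\hat L\leq2^{j+1}$, and the supremum of $|\tilde A|$ there is at least $\Delta_j/2$. This proves the claim in the first case.

Suppose next that this series converges, and take $\gamma$ as in Lemma \ref{L:Hardy}. Then $\gamma\neq0$, because $\sum_k(b_k/\log(k+1))^q=\infty$ by assumption. By Lemma \ref{L:rem}(ii),
$$\tilde A_t=-\gamma\hat L_t+N_t^{\gamma,\mathrm{late}}+o(\hat L_t)\qquad\text{a.s.}$$
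Almost surely, a continuous local martingale either converges or vanishes at arbitrarily large times. In both cases $\limsup_{t\to\infty}|\tilde A_t|/\hat L_t\geq|\gamma|>0$, which implies the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaurBer} E. Baur and J. Bertoin. Elephant random walks and their connection to P\'olya-type urns. \emph{Phys. Rev. E} 94 (2016), 052134.

\bibitem{Univ} J. Bertoin. Universality of noise reinforced Brownian motions. arXiv:2002.09166.

\bibitem{Zero} J. Bertoin. Counting the zeros of an elephant random walk. \emph{Trans. Amer. Math. Soc.} 375 (2022), 5539--5560.

\bibitem{Ber} J. Bertoin. On the local times of noise reinforced Bessel processes. \emph{Ann. H. Lebesgue} 5 (2022), 1277--1294. Statements are numbered as in the preprint of September 2021.

\bibitem{Bet} L. B\'ethencourt. Stable limit theorems for additive functionals of one-dimensional diffusion processes. arXiv:2104.06027.

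\bibitem{BS} A. N. Borodin and P. Salminen. \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed. Birkh\"auser, 2002.

\bibitem{CCFR} E. Cs\'aki, M. Cs\"org\H{o}, A. F\"oldes and P. R\'ev\'esz. Strong approximation of additive functionals. \emph{J. Theoret. Probab.} 5 (1992), 679--706.

\bibitem{DK} D. A. Darling and M. Kac. On occupation times for Markoff processes. \emph{Trans. Amer. Math. Soc.} 84 (1957), 444--458.

\bibitem{DRVY} C. Donati-Martin, B. Roynette, P. Vallois and M. Yor. On constants related to the choice of the local time at $0$, and the corresponding It\^o measure for Bessel processes with dimension $d=2(1-\alpha)$, $0<\alpha<1$. \emph{Studia Sci. Math. Hungar.} 45 (2008), 207--221.

\bibitem{Eri} K. B. Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185 (1973), 371--381.

\bibitem{IT} K. Iba and G. Tokumitsu. Elephant random walk conditioned to avoid zero. arXiv:2607.28728.

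\bibitem{IM} K. It\^o and H. P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KK} Y. Kasahara and S. Kotani. On limit processes for a class of additive functionals of recurrent diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 49 (1979), 133--153.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{RW} L. C. G. Rogers and D. Williams. \emph{Diffusions, Markov Processes and Martingales}, Vol. 2. Cambridge University Press, 2000.

\bibitem{Str} V. Strassen. A converse to the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 4 (1966), 265--268.

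\bibitem{Tou} A. Touati. Loi fonctionnelle du logarithme it\'er\'e pour les processus de Markov r\'ecurrents. \emph{Ann. Probab.} 18 (1990), 140--159.

\end{thebibliography}

\end{document}
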